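# A short proof of the weighted sum-rate bounds for the interference channel with unilateral source cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardone, Tuninetti, Knopp and Salim proved outer bounds on $2R_1+R_2$ and $R_1+2R_2$ for the injective semi-deterministic interference channel with unilateral source cooperation. The key step of their proof is a pair of Markov chains involving the whole history of the code. We show that these chains are unnecessary. Both bounds follow at once by adding four instances of one elementary inequality, which holds for every memoryless channel. The semi-deterministic structure is used only at the end, for a single channel use.

## 1. The theorem

The channel has input $X=(X_1,X_2)$. At each use it draws

$$
(T_1,F,T_2)\sim P_{T_1,F|X_1}\,P_{T_2|X_2}. \tag{1}
$$

Here $F$ is the variable called $Y_{\mathsf f}$ in [1]. The receivers observe $Y_1=f_1(X_1,T_2)$ and $Y_2=f_2(X_2,T_1)$, and transmitter 2 observes $f_3(X_2,F)$. Each of $f_1,f_2,f_3$ is invertible given its first argument.

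The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$ and block length $N$. We write $W=(W_1,W_2)$. The inputs of transmitter 1 are functions of $W_1$. Those of transmitter 2 are functions of $W_2$ and its past observations. Receiver $u$ estimates $W_u$ from $Y_u^N$. A rate pair is *achievable* if both error probabilities can be made to tend to zero as $N\to\infty$.

**Theorem 1** ([1, Theorem 1]). *Every achievable rate pair satisfies, for some input distribution $P_X$ and for both $(j,k)=(1,2)$ and $(j,k)=(2,1)$,*

$$
2R_j+R_k\le I(X;Y_j)+I(X_j;Y_j\mid X_k,T_j,F)+I(X;Y_k,F\mid T_k). \tag{2}
$$

These are exactly the two bounds of [1], with each difference of entropies written as a mutual information. For $j=1$, the last term is displayed there in two pieces, $I(X;Y_2\mid T_2,F)+I(X;F\mid T_2)$.

The proof below also covers infinite alphabets and average input cost constraints, and hence the Gaussian channel. In that setting the outer bound means, as usual, the closure of the union of the regions (2) over the admissible $P_X$. This is also what the limit $N\to\infty$ in [1] gives.

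## 2. Previous work and what is new

Bounds of this type were proved without cooperation by El Gamal and Costa [3] for deterministic channels, and by Telatar and Tse [4] for semi-deterministic channels. Sahai et al. [5] proved one for a single output-feedback link.

The only proof of Theorem 1 that I know is the one in [1] and its journal version [2]. It gives the receivers side information, following Prabhakaran and Viswanath [6], and expands the result into six block entropies. These are grouped into three differences, and each difference is estimated by a separate calculation. The calculations use injectivity and the Markov chains

$$
\begin{aligned}
(W_1,T_1^{t-1},X_1^t)&-(T_2^{t-1},F^{t-1})-T_2[t],\\
(W_2,T_2^{t-1},X_2^t)&-(T_1^{t-1},F^{t-1})-(T_1[t],F[t]),
\end{aligned} \tag{3}
$$

where $A[t]$ is the value of $A$ at time $t$ and $A^t=(A[1],\dots,A[t])$. The paper [2] calls the proof of (3) its "key technical ingredient" and gives it in an appendix, using functional dependence graphs. The paper [1] omits both that proof and the separate derivation of the second bound.

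The new proof is simpler in three ways.

1. **The chains (3) are not used, and no substitute for them is needed.** Across time we use only the definition of a memoryless channel and the independence of the messages.
2. **There is only one reduction from blocks to single letters.** It is the four-line calculation in Lemma 2. It does not use injectivity or the factorization (1).
3. **One argument gives both bounds.** We work in a model that is symmetric in the two users.

The proof also gives a bound for arbitrary memoryless channels (Proposition 3) and a slightly sharper form of (2).

**Credit for the ideas used.** The case $C=\varnothing$ of Lemma 2 is Tuninetti's sum-rate argument [7], which extends an idea of Kramer [8]. The side information $(T_k,F)$ comes from [1, 6]. Treating it as an arbitrary extra output is in the spirit of the auxiliary receivers of Gohari and Nair [9]. Inequality (6) below is the one behind the dependence balance bounds of Hekstra and Willems [10]. Karakus, Wang and Diggavi [11] use it in the same role as we do, to bound $2R_1+R_2$ for the linear deterministic channel with intermittent feedback. Their proof uses the noiselessness of that channel and does not cover Theorem 1.

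No result from these papers is assumed. We use only the chain rule, nonnegativity of mutual information, and Fano's inequality.

## 3. The proof

### 3.1 A symmetric model

Until Section 3.4, consider **any** memoryless channel with input $X=(X_1,X_2)$ and outputs $Y_1,Y_2,F,T$. Let **both** encoders see the past of $F$, so that $X_u[t]$ is a function of $(W_u,F^{t-1})$ for $u=1,2$.

Fix a code. Let $Q$ be uniform on $\{1,\dots,N\}$ and independent of everything else. For a list $A$ of outputs, possibly empty, put

$$
X=X[Q],\qquad A=A[Q],\qquad A^-=(Q,A^{Q-1}).
$$

The variables without a time index then describe one use of the channel, with an input law $P_X$ determined by the code. Also, $X_u$ is a function of $(W_u,F^-)$.

The definition of a memoryless channel gives, for every list $B$ of outputs, the Markov chain

$$
(W,B^-)-X-B. \tag{4}
$$

We record two consequences of the chain rule, the second using the independence of the messages. For any random variables $U,V,Z$,

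$$
I(U;V\mid Z)\le I(U,Z;V\mid Z')\quad\text{if $Z'$ is a function of $Z$}, \tag{5}
$$

$$
I(W_1;V)\le I(W_1;V,W_2)=I(W_1;V\mid W_2). \tag{6}
$$

### 3.2 One inequality

**Lemma 2.** *Let $C\subseteq A\subseteq B$ be lists of outputs. Suppose that $B$ contains $F$, and that $C$ either is empty or contains $F$. Then, for $\{j,k\}=\{1,2\}$,*

$$
I(W_j;A^N)+I(W_k;B^N\mid W_j)\le I(W;C^N)+N\,I(X;A\mid C)+N\,I(X_k;B\mid X_j,A).
$$

*Proof.* Put $S=(W,B^-)$. By the chain rule, the left side divided by $N$ equals

$$
\begin{aligned}
&I(W_j;A\mid A^-)+I(W_k;A\mid W_j,B^-)+I(W_k;B\mid W_j,B^-,A)\\
&\qquad\le I(S;A\mid C^-)+I(S;B\mid X_j,A)\\
&\qquad\le I(S;C\mid C^-)+I(S;A\mid C)+I(S;B\mid X_j,A)\\
&\qquad\le I(X;C\mid C^-)+I(X;A\mid C)+I(X_k;B\mid X_j,A).
\end{aligned}
$$

For the first inequality, (5) bounds the first term by $I(W_j,B^-;A\mid C^-)$, which combines with the second term by the chain rule. Rule (5) also bounds the third term, since $X_j$ is a function of $(W_j,B^-)$. The second inequality is the chain rule followed by (5). The third is data processing along (4): adjoin $X$ to $S$ in each term, and then drop $S$.

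Finally, $I(X;C\mid C^-)\le I(W;C\mid C^-)=I(W;C^N)/N$. Indeed, if $C$ is empty, all three quantities vanish. Otherwise $C$ contains $F$, so $X$ is a function of $(W,C^-)$. ∎

### 3.3 Four substitutions

**Proposition 3.** *Put $G=(T,F)$. Every code in the model of Section 3.1 satisfies*

$$
\begin{aligned}
\frac{2I(W_1;Y_1^N)+I(W_2;Y_2^N)}{N}\le{}& I(X;Y_1)+I(X_1;Y_1\mid X_2,Y_2,F)+I(X;Y_2\mid G)\\
&+I(X_1;G\mid X_2)+I(X_2;G\mid X_1,Y_1).
\end{aligned}
$$

*The same holds with the indices 1 and 2 exchanged.*

*Proof.* Apply Lemma 2 with the following choices.

| $j$ | $C$ | $A$ | $B$ |
|---|---|---|---|
| 2 | $Y_2,F$ | $Y_2,F$ | $Y_1,Y_2,F$ |
| 2 | $G$ | $Y_2,G$ | $Y_2,G$ |
| 2 | $\varnothing$ | $\varnothing$ | $G$ |
| 1 | $\varnothing$ | $Y_1$ | $Y_1,G$ |

Discard unneeded outputs on the left sides, and use (6) in the first and third cases. This gives, in order,

$$
\begin{aligned}
I(W_2;Y_2^N)+I(W_1;Y_1^N)&\le I(W;Y_2^N,F^N)+N\,I(X_1;Y_1\mid X_2,Y_2,F),\\
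I(W;Y_2^N,F^N)&\le I(W;G^N)+N\,I(X;Y_2\mid G),\\
I(W_1;G^N)&\le N\,I(X_1;G\mid X_2),\\
I(W_1;Y_1^N)+I(W_2;G^N\mid W_1)&\le N\,I(X;Y_1)+N\,I(X_2;G\mid X_1,Y_1).
\end{aligned}
$$

Add the four lines. Since $I(W_1;G^N)+I(W_2;G^N\mid W_1)=I(W;G^N)$, all terms containing $F^N$ or $G^N$ cancel. These terms are finite because $W$ takes finitely many values. The exchanged statement holds because the model is symmetric. ∎

### 3.4 Proof of Theorem 1

Take a code for the channel of Section 1. Transmitter 2 observes a function of $(X_2,F)$, so by induction on $t$ its input $X_2[t]$ is a function of $(W_2,F^{t-1})$. The code therefore fits the model of Section 3.1.

For each ordering $(j,k)$, apply Proposition 3 with weight 2 on user $j$ and with $G=(T_k,F)$. The law $P_X$ is the same in both applications. Three terms simplify:

$$
\begin{aligned}
I(X_j;Y_j\mid X_k,Y_k,F)&=I(X_j;Y_j\mid X_k,T_j,F),\\
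I(X_k;G\mid X_j,Y_j)&=I(X_k;F\mid X_j,T_k),\\
I(X_j;G\mid X_k)&=I(X_j;F\mid X_k,T_k).
\end{aligned}
$$

The first two identities hold by injectivity. The third holds because $I(X_j;T_k\mid X_k)=0$. Hence

$$
\begin{aligned}
\frac{2I(W_j;Y_j^N)+I(W_k;Y_k^N)}{N}\le{}& I(X;Y_j)+I(X_j;Y_j\mid X_k,T_j,F)+I(X;Y_k\mid T_k,F)\\
&+I(X_1;F\mid X_2,T_k)+I(X_2;F\mid X_1,T_k).
\end{aligned} \tag{7}
$$

By (1), the pairs $(T_1,F)$ and $(X_2,T_2)$ are independent given $X_1$. So the last term of (7) vanishes for both values of $k$. The term before it is at most $I(X;F\mid T_k)$. By the chain rule, the right side of (7) is therefore at most the right side of (2).

If both error probabilities are at most $\varepsilon$, Fano's inequality gives

$$
\frac{I(W_u;Y_u^N)}{N}\ge R_u':=\max\Big\{0,\;(1-\varepsilon)R_u-\frac1N\Big\}.
$$

Thus $(R_1',R_2')$ satisfies both inequalities (2) with the law $P_X$ of the code. This law inherits any average cost constraints on the code.

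Letting $N\to\infty$ and $\varepsilon\to0$ puts $(R_1,R_2)$ in the closure of the union of the regions (2). For finite alphabets that union is already closed, because the input laws form a compact set and the right side of (2) is continuous in $P_X$. ∎

## 4. Two by-products

**A sharper form.** The proof shows that, in (2), the term $I(X;Y_k,F\mid T_k)$ may be replaced by

$$
I(X;Y_k\mid T_k,F)+I(X_1;F\mid X_2,T_k).
$$

This removes the nonnegative term $I(X_2;F\mid T_k)$ from the bound for each input law. I do not claim that it shrinks the union over all input laws.

**Bilateral cooperation.** The derivation of (7) from Proposition 3 used only the injectivity of $f_1,f_2$ and the relation $I(X_j;T_k\mid X_k)=0$. So the right side of (7) bounds $2R_j+R_k$ even when $F$ depends on both inputs, is correlated with all the noises, and is seen by both encoders. Taking $F$ to be the pair of signals overheard by the two transmitters gives bounds for bilateral source cooperation.
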